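\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Short proofs of blow-up and multiplicity in a\\ Moore--Nehari type problem with a spectral parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short proofs of the results of L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LGMHZ-2025} on the positive solutions of \eqref{1.1}, where the weight vanishes on a central interval of length $h$. Their theorem on point-wise blow-up as $h\uparrow1$ follows from an explicit lower bound, which needs only the Poincar\'e and Cauchy--Schwarz inequalities and one Wronskian. A single test function gives three positive solutions, both for very negative $\lambda$ and, at every $\lambda<\pi^2$, for all $h$ close to $1$. Asymmetric solutions of prescribed amplitude come from the intermediate value theorem.

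\vspace{0.2cm}

\noindent{\bf Keywords}: Moore--Nehari equation. Point-wise blow-up. Symmetry breaking. Least energy solutions.\\
\noindent{\bf MSC 2020}: 34B08, 34B15, 34B18.
\end{abstract}

\section{Introduction}\label{sec1}

\noindent This paper is concerned with the positive solutions of
\begin{equation}\label{1.1}
\begin{cases}
-u''=\lambda u+a_h(x)u^p & \hbox{in }(0,1),\\
u(0)=u(1)=0,
\end{cases}
\end{equation}
where $p>1$, $\lambda\in\R$, $h\in(0,1)$ and
\[
a_h(x)=
\begin{cases}
1 & \hbox{if } x\in[0,\delta]\cup[1-\delta,1],\\
0 & \hbox{if } x\in(\delta,1-\delta),
\end{cases}
\qquad \delta:=\frac{1-h}{2}.
\]
Solutions belong to $W^{2,\infty}(0,1)\subset\mathcal C^1[0,1]$. A solution is \emph{positive} if $u\geq0$ and $u\neq0$. Uniqueness for the Cauchy problem then gives $u>0$ in $(0,1)$ and $u'(0)>0$. A function is \emph{symmetric} if it equals its reflection $x\mapsto u(1-x)$. The reflection of a solution is again a solution.

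For $\lambda=0$, this is the example with which Moore and Nehari \cite{MoNe-1959} showed that such a problem can have three positive solutions. Still for $\lambda=0$, Kajikiya \cite{Ka-2012} proved that least energy solutions are asymmetric when the weight is concentrated near the boundary, and Kajikiya, Sim and Tanaka \cite{KST-2018} found a symmetry-breaking bifurcation in the parameter $h$. The dependence on $\lambda$ was explored numerically by Cubillos, L\'opez-G\'omez and Tellini \cite{CLGT-2024}, and then analytically by L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LGMHZ-2025}. The related theorems of \cite{FLGS-2025,Sa-2026} require a continuous weight that changes sign, so they do not cover \eqref{1.1}.

The paper \cite{LGMHZ-2025} has five main findings, among which it singles out the point-wise blow-up of its Theorem 3.1. Our goal is to give a simple and self-contained proof of all five. To state them, for $\lambda<\pi^2$ we put
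\[
c_\lambda:=\min\Big\{1,1-\frac{\lambda}{\pi^2}\Big\},\qquad
s_\lambda(x):=
\begin{cases}
\sin(\sqrt\lambda\,x)/\sqrt\lambda & \hbox{if }\lambda>0,\\
x & \hbox{if }\lambda=0,\\
\sinh(\sqrt{-\lambda}\,x)/\sqrt{-\lambda} & \hbox{if }\lambda<0.
\end{cases}
\]
Thus $-s_\lambda''=\lambda s_\lambda$, $s_\lambda(0)=0$, $s_\lambda'(0)=1$ and $s_\lambda>0$ in $(0,1]$. The findings, and the theorems below, are numbered as in the arXiv version of \cite{LGMHZ-2025}.
\begin{enumerate}
\item[(F1)] Positive solutions exist exactly when $\lambda<\pi^2$. For each such $\lambda$ there is just one symmetric positive solution, and these solutions form a continuous curve issuing from $(\lambda,u)=(\pi^2,0)$.

\item[(F2)] There are at least three positive solutions whenever $\lambda<\pi^2$ and
\begin{equation}\label{1.2}
1-h<(p-1)\,c_\lambda\,s_\lambda(h).
\end{equation}
For each $h\in(0,1)$, this includes all sufficiently negative $\lambda$.

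\item[(F3)] If $\pi^2/4<\lambda<\pi^2$, every large $R$ is the maximum of two asymmetric positive solutions for some $h=h(R)$, and $h(R)\to1$ as $R\uparrow+\infty$.

\item[(F4)] For each $\lambda<\pi^2$ there is an explicit $C=C(\lambda,p)>0$ such that every positive solution satisfies
\[
u(x)\geq C\,(1-h)^{-\frac{2}{p-1}}\min\{x,1-x\}.
\]
Hence all positive solutions blow up at every point of $(0,1)$ as $h\uparrow1$.

\item[(F5)] For each $\alpha>0$, the function $\alpha\sin(\pi x)$ is a $\mathcal C^1$ limit of symmetric positive solutions with maximum $\alpha$, along sequences $h_n\uparrow1$ and $\lambda_n\uparrow\pi^2$.
\end{enumerate}

Statements (F2) and (F4) are stronger than their counterparts in \cite{LGMHZ-2025}. In particular, for every $\varepsilon>0$, condition \eqref{1.2} gives three positive solutions for all $\lambda\leq\pi^2-\varepsilon$ once $h$ is close to $1$. This is described in \cite[Section 1]{LGMHZ-2025} as a prediction of the numerics.

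Section \ref{sec2} proves (F1) without distinguishing the sign of $\lambda$ and without global bifurcation theory. Existence comes from the classical minimization of Nehari \cite{Ne-1960}. For uniqueness we combine the monotonicity of the quotient of two solutions with an energy identity, a device known from the study of radial solutions (see Kabeya and Tanaka \cite{KaTa-1999} and Shioji and Watanabe \cite{ShWa-2013}).

Section \ref{sec3} proves (F4) and (F5). In \cite{LGMHZ-2025}, the blow-up is obtained from a compactness argument, followed by concavity if $\lambda\geq0$, and by a phase plane analysis and a discussion of several subsequences if $\lambda<0$. We replace all of this by an inequality of Lyapunov type and a Sturm comparison, both of them classical tools. Our deduction of (F5) from (F1) and (F4) follows \cite{LGMHZ-2025}.

Section \ref{sec4} proves (F2) without time maps, by showing that a least energy solution cannot be symmetric. This is the strategy of Smets, Su and Willem \cite{SSW-2002} and Kajikiya \cite{Ka-2012}. Antisymmetric directions of negative second variation are also used by Tanaka \cite{Ta-2013} and Sampedro \cite{Sa-2026}. What we add is a test function adapted to the interval where the equation is linear, whose energy can be computed exactly.

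Section \ref{sec5} proves (F3). We keep the time map and the matching conditions of \cite{LGMHZ-2025}, but reduce them to one scalar equation. Neither the derivative of the time map nor the Mountain Climbing Theorem is then needed.

\section{The curve of symmetric positive solutions}\label{sec2}

\noindent If $u$ is a positive solution, testing \eqref{1.1} with $\sin(\pi x)$ gives
\[
(\pi^2-\lambda)\int_0^1u\sin(\pi x)\,dx=\int_0^1a_hu^p\sin(\pi x)\,dx>0 .
\]
So $\lambda<\pi^2$ is necessary, and we assume it from now on. For $u,v\in H_0^1:=H_0^1(0,1)$, set
\[
B(u,v):=\int_0^1(u'v'-\lambda uv),\qquad Q(u):=B(u,u),\qquad N(u):=\int_0^1a_h|u|^{p+1}.
\]
By the Poincar\'e inequality $\pi^2\|u\|_2^2\leq\|u'\|_2^2$, and by testing \eqref{1.1} with $u$,
\begin{equation}\label{2.1}
Q(u)\geq c_\lambda\|u'\|_2^2\;\;\hbox{in } H_0^1,\qquad Q(u)=N(u)\;\;\hbox{for positive solutions.}
\end{equation}
When $N(u)>0$, we write
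\[
J(u):=Q(u)\,N(u)^{-\frac{2}{p+1}}.
\]

\subsection{Existence and uniqueness}

\begin{lemma}\label{le2.1}
Let $H$ be either $H_0^1$ or its subspace of symmetric functions. Then $J$ attains its minimum over $\{u\in H: N(u)>0\}$ at a positive solution of \eqref{1.1}.
\end{lemma}

\begin{proof}
As $J$ is homogeneous of degree zero, there is a minimizing sequence with $N=1$. By \eqref{2.1} it is bounded in $H$, so a subsequence converges weakly in $H$ and uniformly. By weak lower semicontinuity the limit is a minimizer, and so is every positive multiple of its absolute value. Let $u$ be the multiple with $Q(u)=N(u)$. The vanishing of the first variation reads
\[
B(u,\varphi)=\int_0^1a_hu^p\varphi\quad\hbox{for all }\varphi\in H.
\]
If $u$ is symmetric, both sides vanish for antisymmetric $\varphi$. So, in either case, the identity holds for all $\varphi\in H_0^1$, and $u$ solves \eqref{1.1}.
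\end{proof}

\begin{theorem}\label{th2.1}
For each $\lambda<\pi^2$ and $h\in(0,1)$, there is exactly one symmetric positive solution $u_\lambda=u_{\lambda,h}$ of \eqref{1.1}.
\end{theorem}

\begin{proof}
Lemma \ref{le2.1} gives existence. Suppose that $u$ and $v$ are two such solutions, with $u'(0)>v'(0)$. Their Wronskian $W:=u'v-uv'$ satisfies
\begin{equation}\label{2.2}
W'=-a_huv\,(u^{p-1}-v^{p-1}),\qquad W(0)=0,\qquad W(\delta)=W(\tfrac12)=0.
\end{equation}
Since $u>v$ just to the right of $0$, we have $W<0$ there. Let $\xi$ be the first zero of $W$ in $(0,\delta]$. On $(0,\xi]$, the quotient $u/v$ decreases strictly from $u'(0)/v'(0)$ to some $r>0$, and $W(\xi)=0$ gives $(u,u')(\xi)=r\,(v,v')(\xi)$. On $[0,\delta]$, the energy $(y')^2+\lambda y^2+\frac{2}{p+1}y^{p+1}$ is constant for $y=u$ and for $y=v$. Hence
\[
0<u'(0)^2-r^2v'(0)^2=\tfrac{2}{p+1}\,(r^{p+1}-r^2)\,v(\xi)^{p+1}.
\]
Thus $r>1$, and so $u>v$ in $(0,\xi)$. Now \eqref{2.2} gives $W(\xi)<0$, a contradiction.
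\end{proof}

\subsection{Dependence on $\lambda$}

\noindent Fix $h$ and put $u_{\pi^2}:=0$. Add the point $(\pi^2,0)$ to the set of pairs $(\lambda,u)\in\R\times\mathcal C[0,1]$ with $u$ a positive solution, and let $\mathscr C_h^+$ be the connected component of that point.

\begin{theorem}\label{th2.2}
The map $\lambda\mapsto u_\lambda$ is continuous from $(-\infty,\pi^2]$ into $\mathcal C^1[0,1]$, and
\begin{equation}\label{2.3}
\|u_\lambda\|_\infty^{p-1}\geq\pi^2-\lambda.
\end{equation}
In particular, its graph is a continuous curve contained in $\mathscr C_h^+$, and $\|u_\lambda\|_\infty\to+\infty$ as $\lambda\downarrow-\infty$.
\end{theorem}

\begin{proof}
Let $\lambda<\pi^2$. Estimate \eqref{2.3} follows from
\[
(\pi^2-\lambda)\|u_\lambda\|_2^2\leq Q(u_\lambda)=N(u_\lambda)\leq\|u_\lambda\|_\infty^{p-1}\|u_\lambda\|_2^2 .
\]
By uniqueness, $u_\lambda$ is the symmetric minimizer of Lemma \ref{le2.1}. Hence
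\[
Q(u_\lambda)^{\frac{p-1}{p+1}}=J(u_\lambda)\leq J(\sin(\pi\cdot))=A(\pi^2-\lambda),
\]
with $A$ independent of $\lambda$. By \eqref{2.1},
\[
\|u_\lambda\|_\infty^2\leq\|u_\lambda'\|_2^2\leq c_\lambda^{-1}\big[A(\pi^2-\lambda)\big]^{\frac{p+1}{p-1}}.
\]
The right-hand side is continuous in $\lambda<\pi^2$ and tends to $0$ as $\lambda\uparrow\pi^2$.

Now let $\lambda_n\to\lambda$ in $(-\infty,\pi^2]$. By this bound and the equation, $\{u_{\lambda_n}\}$ is bounded in $W^{2,\infty}$, hence relatively compact in $\mathcal C^1[0,1]$. Each limit point is a non-negative symmetric solution at $\lambda$. It is zero if $\lambda=\pi^2$, by the same bound, and non-zero if $\lambda<\pi^2$, by \eqref{2.3}. So it equals $u_\lambda$.
\end{proof}

\section{Behavior of the positive solutions as $h\uparrow1$}\label{sec3}

\noindent The next result is the blow-up theorem in a quantitative form. From Section \ref{sec2}, its proof uses only \eqref{2.1}.

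\begin{theorem}\label{th3.1}
Let $\lambda<\pi^2$ and $\mu:=\min\{\lambda,0\}$. For every $h\in(0,1)$, every positive solution $u$ of \eqref{1.1} satisfies
\begin{equation}\label{3.1}
\|u\|_\infty^{p-1}\geq\frac{8c_\lambda}{(1-h)^2},\qquad
u(x)\geq\frac{\min\{x,1-x\}}{s_\mu(1)}\,\|u\|_\infty\;\;\hbox{for all }x\in(0,1).
\end{equation}
Consequently, however a positive solution $u_h$ is chosen for each $h$,
\[
\lim_{h\uparrow1}u_h(x)=+\infty\quad\hbox{for all }x\in(0,1),
\]
uniformly on compact subsets of $(0,1)$.
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality, $u(x)^2\leq x\int_0^\delta(u')^2$ for $x\in[0,\delta]$, and likewise at the other end of the interval. Thus $\int_0^1a_hu^2\leq\frac{\delta^2}{2}\|u'\|_2^2$, and \eqref{2.1} yields
\[
c_\lambda\|u'\|_2^2\leq\int_0^1a_hu^{p+1}\leq\frac{\delta^2}{2}\,\|u\|_\infty^{p-1}\,\|u'\|_2^2 .
\]
This is the first estimate.

For the second, write $s:=s_\mu$. The function $u's-us'$ vanishes at $0$, and
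\[
(u's-us')'=-\big[(\lambda-\mu)u+a_hu^p\big]s\leq0 .
\]
So $u/s$ is non-increasing in $(0,1)$. Let $x_0$ be a maximum point of $u$. Since $\mu\leq0$, the function $s$ is increasing and $s(x)\geq x$. Therefore
\[
u(x)\geq\frac{s(x)}{s(x_0)}\,u(x_0)\geq\frac{x}{s(1)}\,\|u\|_\infty\quad\hbox{for }0<x\leq x_0 .
\]
For $x\geq x_0$, apply this to the reflection of $u$.
\end{proof}

If $\lambda$ approaches $\pi^2$ as $h\uparrow1$, the amplitude can instead be kept fixed.

\begin{theorem}\label{th3.2}
Given $\alpha>0$, there are strictly increasing sequences $h_n\to1$ in $(0,1)$ and $\lambda_n\to\pi^2$ in $(0,\pi^2)$ such that $u_n:=u_{\lambda_n,h_n}$ satisfies
\[
\|u_n\|_\infty=\alpha\;\;\hbox{for all }n\geq1,\qquad u_n\to\alpha\sin(\pi\cdot)\;\;\hbox{in }\mathcal C^1[0,1].
\]
\end{theorem}

\begin{proof}
Start from $\lambda_0=h_0=0$. At step $n$, take $\nu$ with $\max\{\lambda_{n-1},\pi^2-\frac1n\}<\nu<\pi^2$. By \eqref{3.1}, there is $h_n$ with $\max\{h_{n-1},1-\frac1n\}<h_n<1$ and $\|u_{\nu,h_n}\|_\infty>\alpha$. Theorem \ref{th2.2} then gives $\lambda_n\in(\nu,\pi^2)$ with $\|u_{\lambda_n,h_n}\|_\infty=\alpha$.

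By the equation, $\{u_n\}$ is bounded in $W^{2,\infty}$, hence relatively compact in $\mathcal C^1[0,1]$. Since $\|a_{h_n}u_n^p\|_1\leq(1-h_n)\alpha^p\to0$, each limit point is a non-negative solution of $-u''=\pi^2u$, $u(0)=u(1)=0$, with maximum $\alpha$. The only such function is $\alpha\sin(\pi\cdot)$.
\end{proof}

\section{A multiplicity result for every $\lambda<\pi^2$}\label{sec4}

\noindent The equation is linear on $(\delta,1-\delta)$, so a symmetric solution splits into a left part and a right part. Under \eqref{1.2}, enlarging one part and shrinking the other lowers $J$.

\begin{theorem}\label{th4.1}
If $\lambda<\pi^2$ and $h\in(0,1)$ satisfy \eqref{1.2}, then \eqref{1.1} has at least two asymmetric positive solutions, in addition to $u_\lambda$. In particular, this happens:
\begin{enumerate}
\item[{\rm(a)}] for each $h\in(0,1)$ and all $\lambda\leq\tilde\lambda(h)$, for some $\tilde\lambda(h)<0$;
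\item[{\rm(b)}] for each $\varepsilon>0$, all $\lambda\leq\pi^2-\varepsilon$ and all $h\in(h_\varepsilon,1)$, for some $h_\varepsilon\in(0,1)$;
\item[{\rm(c)}] for all $\lambda\leq0$ and all $h\in(1/p,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{le2.1}, some positive solution $u$ minimizes $J$ in $H_0^1$. It suffices to show that $u$ is asymmetric, for then its reflection is a second asymmetric solution. Suppose that $u$ is symmetric, and define $v,w\in H_0^1$ by
\[
v(x):=
\begin{cases}
u(x) & \hbox{in }[0,\delta],\\
u(\delta)\,s_\lambda(1-\delta-x)/s_\lambda(h) & \hbox{in }[\delta,1-\delta],\\
0 & \hbox{in }[1-\delta,1],
\end{cases}
\qquad w(x):=v(1-x).
\]
On $[\delta,1-\delta]$, both $u$ and $v+w$ solve $-y''=\lambda y$ with the same boundary values. As $s_\lambda(h)\neq0$, they coincide there. So $u=v+w$ in $[0,1]$. Only the central interval contributes to $B(v,w)$, and an integration by parts on it gives
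\[
B(v,w)=\big[v'w\big]_\delta^{1-\delta}=-\frac{u(\delta)^2}{s_\lambda(h)}.
\]
Moreover, by the Cauchy--Schwarz inequality, the symmetry of $u$ and \eqref{2.1},
\[
4u(\delta)^2\leq4\delta\int_0^{1/2}(u')^2=(1-h)\|u'\|_2^2\leq\frac{1-h}{c_\lambda}\,Q(u).
\]
Hence, by \eqref{1.2}, the antisymmetric function $z:=v-w$ satisfies
\begin{equation}\label{4.1}
Q(z)=Q(u)-4B(v,w)\leq\Big(1+\frac{1-h}{c_\lambda s_\lambda(h)}\Big)Q(u)<p\,Q(u).
\end{equation}
By parity, $B(u,z)=0$. Also, $z=u$ in $[0,\delta]$ and $z=-u$ in $[1-\delta,1]$. Thus, for $|t|<1$,
\[
Q(u+tz)=Q(u)+t^2Q(z),\qquad N(u+tz)=\frac{(1+t)^{p+1}+(1-t)^{p+1}}{2}\,N(u),
\]
and therefore
\[
\frac{J(u+tz)}{J(u)}=\frac{1+t^2\,Q(z)/Q(u)}{1+p\,t^2+O(t^4)}\quad\hbox{as }t\to0 .
\]
By \eqref{4.1}, this is less than $1$ for small $t\neq0$, which contradicts the minimality of $u$.

It remains to check \eqref{1.2} in the three listed cases. Its right-hand side tends to $+\infty$ as $\lambda\downarrow-\infty$, which gives (a). It is non-increasing in $\lambda$ and, at $\lambda=\pi^2-\varepsilon$, has a positive limit as $h\uparrow1$, which gives (b). For $\lambda\leq0$ it is at least $(p-1)h$, which gives (c).
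\end{proof}

\section{A multiplicity result with prescribed amplitude}\label{sec5}

\noindent Theorem \ref{th4.1}(b) already provides asymmetric solutions for all $h$ close to $1$. In \cite[Section 5]{LGMHZ-2025} their maximum is prescribed as well, and it is attained where the weight vanishes. We now recover these two properties.

\begin{theorem}\label{th5.1}
Let $\pi^2/4<\lambda<\pi^2$. There is $R_\lambda>0$ with the following property. For each $R>R_\lambda$ there is $h=h(R)\in(0,1)$ such that \eqref{1.1} has two asymmetric positive solutions whose maximum equals $R$ and is attained in $(\delta,1-\delta)$. Moreover, $h(R)\to1$ as $R\uparrow+\infty$.
\end{theorem}

\begin{proof}
Put $k:=\sqrt\lambda\in(\frac\pi2,\pi)$ and $q:=\frac{p-1}{2}$. For $R>0$ and $\theta\in(0,\frac\pi2)$, let $y_\theta$ solve
\[
-y''=\lambda y+y^p,\qquad y(0)=R\cos\theta,\qquad y'(0)=-kR\sin\theta .
\]
It is concave and decreasing until it vanishes. By conservation of energy, this happens at the time
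\[
T_R(\theta)=\int_0^1\frac{dt}{\sqrt{\lambda(\sec^2\theta-t^2)+\frac{2}{p+1}(R\cos\theta)^{p-1}(1-t^{p+1})}} .
\]
Let $K:=\int_0^1\big[\frac{2}{p+1}(1-t^{p+1})\big]^{-1/2}dt<\infty$. Dropping either term under the root shows that
\[
0<T_R(\theta)\leq\min\big\{k^{-1}\cot\theta,\;K(R\cos\theta)^{-q}\big\}.
\]
So $T_R$ extends continuously to $(0,\frac\pi2]$ with $T_R(\frac\pi2)=0$. Also, $T_R\to0$ uniformly as $R\uparrow+\infty$: use the first bound where $\cos\theta\leq R^{-1/2}$ and the second elsewhere. Finally, by dominated convergence,
\begin{equation}\label{5.1}
R^q\,T_R(\theta_R)\to K(\cos\theta)^{-q}\quad\hbox{if }\theta_R\to\theta\in(0,\tfrac\pi2)\hbox{ as }R\uparrow+\infty .
\end{equation}

Fix $b\in(\frac k2,\frac\pi2)$ and set
\[
\sigma_R(\theta):=k\big(1-2T_R(\theta)\big)-\theta,\qquad\theta\in[b,\tfrac\pi2].
\]
As $R\uparrow+\infty$, this converges uniformly to $k-\theta\in[k-\frac\pi2,k-b]\subset(0,b)$. Hence, for large $R$, we have $0<\sigma_R<b$, and
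\[
f_R(\theta):=T_R(\theta)-T_R(\sigma_R(\theta))
\]
is well defined and continuous on $[b,\frac\pi2]$. We have $f_R(\frac\pi2)<0$ because $T_R(\frac\pi2)=0$, while \eqref{5.1} gives
\[
R^qf_R(b)\to K\big[(\cos b)^{-q}-(\cos(k-b))^{-q}\big]>0 .
\]
So, for all large $R$, the function $f_R$ has a zero $\theta\in(b,\frac\pi2)$.

Put $\sigma:=\sigma_R(\theta)$, $\delta:=T_R(\theta)=T_R(\sigma)$ and $h:=1-2\delta$. Then $kh=\sigma+\theta$, so $h\in(0,1)$, and the three pieces of
\[
u(x):=
\begin{cases}
y_\sigma(\delta-x) & \hbox{in }[0,\delta],\\
R\cos\big(k(x-\delta)-\sigma\big) & \hbox{in }[\delta,1-\delta],\\
y_\theta(x-1+\delta) & \hbox{in }[1-\delta,1],
\end{cases}
\]
match together with their first derivatives. Thus $u$ is a positive solution of \eqref{1.1}, with maximum $R$ at $\delta+\sigma/k\in(\delta,1-\delta)$. Since $\sigma<b<\theta$,
\[
u(\delta)=R\cos\sigma>R\cos\theta=u(1-\delta).
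\]
So $u$ and its reflection are two asymmetric solutions. Lastly, $1-h\leq2\sup T_R\to0$ as $R\uparrow+\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLGT-2024} P. Cubillos, J. L\'opez-G\'omez and A. Tellini, High multiplicity of positive solutions in a superlinear problem of Moore--Nehari type, \emph{Commun. Nonlinear Sci. Numer. Simul.} \textbf{136} (2024); arXiv:2402.19084.

\bibitem{FLGS-2025} G. Feltrin, J. L\'opez-G\'omez and J. C. Sampedro, A proof of a conjecture on the multiplicity of positive solutions of an indefinite superlinear problem, arXiv:2501.02854 (2025).

\bibitem{KaTa-1999} Y. Kabeya and K. Tanaka, Uniqueness of positive radial solutions of semilinear elliptic equations in $\R^N$ and S\'er\'e's non-degeneracy condition, \emph{Comm. Partial Differential Equations} \textbf{24} (1999), 563--598.

\bibitem{Ka-2012} R. Kajikiya, Non-even least energy solutions of the Emden--Fowler equation, \emph{Proc. Amer. Math. Soc.} \textbf{140} (2012), 1353--1362.

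\bibitem{KST-2018} R. Kajikiya, I. Sim and S. Tanaka, Symmetry-breaking bifurcation for the Moore--Nehari differential equation, \emph{NoDEA Nonlinear Differential Equations Appl.} \textbf{25} (2018), 22p.

\bibitem{LGMHZ-2025} J. L\'opez-G\'omez, E. Mu\~noz-Hern\'andez and F. Zanolin, Global multiplicity results in a Moore--Nehari type problem with a spectral parameter, \emph{J. Differential Equations} \textbf{447} (2025), 113628; arXiv:2505.00431.

\bibitem{MoNe-1959} R. A. Moore and Z. Nehari, Nonoscillation theorems for a class of nonlinear differential equations, \emph{Trans. Amer. Math. Soc.} \textbf{93} (1959), 30--52.

\bibitem{Ne-1960} Z. Nehari, On a class of nonlinear second-order differential equations, \emph{Trans. Amer. Math. Soc.} \textbf{95} (1960), 101--123.

\bibitem{Sa-2026} J. C. Sampedro, Global topology and symmetry breaking in an indefinite superlinear Dirichlet problem, arXiv:2611.29550 (2026).

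\bibitem{ShWa-2013} N. Shioji and K. Watanabe, A generalized Poho\v{z}aev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$, \emph{J. Differential Equations} \textbf{255} (2013), 4448--4475.

\bibitem{SSW-2002} D. Smets, J. Su and M. Willem, Non-radial ground states for the H\'enon equation, \emph{Commun. Contemp. Math.} \textbf{4} (2002), 467--480.

\bibitem{Ta-2013} S. Tanaka, Morse index and symmetry-breaking for positive solutions of one-dimensional H\'enon type equations, \emph{J. Differential Equations} \textbf{255} (2013), 1709--1733.

\end{thebibliography}
\end{document}
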